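\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\aew}{\tilde f^{\mathrm{AEW}}}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\title{Elementary proofs for the aggregate with exponential weights\\ at low temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lecu\'e and Mendelson proved that, in regression with random design, the aggregate with exponential weights (AEW) may have an excess risk of order $n^{-1/2}$: in expectation when the temperature $T$ is a small constant, and with constant probability when $T$ is at most of order $\sqrt n/\log n$. We give a short proof of this theorem, valid for both parities of $n$. The dictionary consists of a constant and a fair coin, and the only estimate needed is that $n$ tosses give any prescribed number of heads with probability at most $n^{-1/2}$.

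We also give short proofs of their two companion theorems. With more coins, the same example shows that the weights concentrate on a bad function. Under the Bernstein condition, a bound on the mean of each weight shows that AEW is optimal. Finally, a variant of the example is suboptimal in expectation for every $T<4$, which matches a recent upper bound for $T\geq4$.
\end{abstract}

\section{Introduction and main results}

The subject of this note is the behavior of exponential weights at low temperatures, as described by Lecu\'e and Mendelson \cite{LM}. We begin with the setting.

Let $Z,Z_1,\ldots,Z_n$ be i.i.d.\ and let $Q$ be a non-negative loss function. The \emph{risk} and the \emph{empirical risk} of a function $f$ are
\[
R(f)=\E Q(Z,f),\qquad R_n(f)=\frac1n\sum_{i=1}^nQ(Z_i,f).
\]
When $f$ depends on the sample, $R(f)$ is computed conditionally on the sample. The \emph{quadratic loss} is $Q((X,Y),f)=(Y-f(X))^2$. Given a \emph{dictionary} $F=\{f_1,\ldots,f_M\}$, one looks for a procedure whose risk exceeds $\min_{f\in F}R(f)$ by as little as possible. For the bounded quadratic loss, the best achievable order of this excess is $(\log M)/n$ \cite{Tsy,Aud}. The \emph{aggregate with exponential weights} at temperature $T>0$ is
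\begin{equation}\label{eq:aew}
\aew=\sum_{j=1}^M\hat\theta_jf_j,\qquad
\hat\theta_j=\frac{\exp(-nR_n(f_j)/T)}{\sum_{k=1}^M\exp(-nR_n(f_k)/T)}.
\end{equation}

Audibert \cite{Aud} discovered that averaged versions of \eqref{eq:aew}, although optimal in expectation, are suboptimal in probability. The lower bounds for \eqref{eq:aew} itself are due to Lecu\'e and Mendelson \cite{LM}, and Dai, Rigollet and Zhang \cite{DRZ} obtained an analogue in probability for fixed design. More recently, H{\o}gsgaard, Rebeschini and Wegel \cite{HRW} proved that AEW is optimal in expectation at large constant temperatures. They also gave lower bounds for temperatures that grow with $n$, and they refer to \cite{LM} for low temperatures. We know of no proof of the low-temperature lower bounds other than the original one.

We reprove the three theorems of \cite{LM}, keeping their labels. Each statement below contains the original one. The first is the main result.

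\begin{theorema}\label{thA}
For every $n\geq256$ there are random variables $(X,Y)$ and a dictionary $F=\{f_1,f_2\}$, with $(Y-f_i(X))^2\leq1$ for $i=1,2$, such that the following holds for the quadratic risk.
\begin{enumerate}
\item If $T\leq1/13$, then
\[
\E R(\aew)\geq\min_{f\in F}R(f)+\frac1{256\sqrt n}.
\]
\item If $T\leq\sqrt n/(8\log n)$, then with probability greater than $1/8$,
\[
R(\aew)\geq\min_{f\in F}R(f)+\frac1{32\sqrt n}.
\]
\end{enumerate}
\end{theorema}

In \cite{LM} the constants are unspecified, and the first part requires $n$ to be odd. The second theorem says that for a larger dictionary the failure becomes typical.

\begin{theorema}\label{thB}
For every sufficiently large $n$ there are random variables $(X,Y)$ and a dictionary $F$ of $M=\lceil\sqrt{n\log n}\,\rceil$ functions, with quadratic losses bounded by $1$, such that the following holds for every $T\leq1$. With probability at least $1-20(\log n)^{3/2}/\sqrt n$,
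\[
R(\aew)\geq\min_{f\in F}R(f)+\frac1{40}\sqrt{\frac{\log M}n},
\]
and there is an index $j$ for which
\[
\hat\theta_j\geq1-n^{-1/T}\qquad\text{and}\qquad
R(f_j)\geq\min_{f\in F}R(f)+\frac1{40}\sqrt{\frac{\log n}n}.
\]
\end{theorema}

The formulation in \cite{LM} has a parameter $0<\alpha\leq1/2$, temperatures $T\leq c\alpha$ and a failure probability $c(\alpha)n^{\alpha-1/2}$. It follows from Theorem~\ref{thB}, with one dictionary for all $\alpha$, because $20(\log n)^{3/2}\leq c(\alpha)n^\alpha$.

The third theorem is positive and concerns a general loss. Let $f_F^*$ minimize $R$ in $F$, and put
\[
\cL_f(z)=Q(z,f)-Q(z,f_F^*),\qquad \Delta_f=\E\cL_f(Z)=R(f)-R(f_F^*).
\]
The excess losses form a \emph{$(1,B)$-Bernstein class} \cite{BM} if $\E\cL_f(Z)^2\leq B\Delta_f$ for all $f\in F$. We count the almost minimizers by
\[
\psi_0(r)=\log\bigl(|\{f\in F:\Delta_f\leq r\}|+1\bigr).
\]

\begin{theorema}\label{thC}
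Assume that $R$ is convex, that $Q(Z,f)\leq b$ almost surely for all $f\in F$, and that the excess losses form a $(1,B)$-Bernstein class. Let $T>0$, and set $\tau=\max\{T,2(b+B)\}$ and $r=4\tau(\log M)/n$. Then for every $x>0$, with probability at least $1-e^{-x}$,
\[
R(\aew)\leq R(f_F^*)+4\tau\,\frac{x+\psi_0(r)}n.
\]
Moreover, $\E R(\aew)\leq R(f_F^*)+4\tau\psi_0(r)/n$.
\end{theorema}

The complexity used in \cite{LM} is
\[
\psi(r)=\psi_0(r)+\sum_{j\geq1}2^{-j}\log\bigl(|\{f\in F:2^{j-1}r<\Delta_f\leq2^jr\}|+1\bigr)\geq\psi_0(r).
\]
For $T\leq2\max\{b,B\}$ we have $4\tau=8(b+B)$. So Theorem~\ref{thC} gives the residual terms of \cite{LM}, namely $8(b+B)(x+\psi(r))/n$ in probability and $8(b+B)\psi(r)/n$ in expectation, with $r=8(b+B)(\log M)/n$.

Section~\ref{sec:comments} compares our arguments with earlier ones. Section~\ref{sec:prelim} contains two facts on coin tossing, and the three theorems are proved in Sections~\ref{sec:A}--\ref{sec:C}. Apart from Markov's and Jensen's inequalities, these proofs quote only Hoeffding's inequality, which is used once, for Theorem~\ref{thB}. Logarithms are natural, and a \emph{fair coin} is a random variable uniform on $\{0,1\}$.

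\section{Comments}\label{sec:comments}

Our examples take their general shape from \cite{LM}: a zero target, an oracle that is barely better than its competitors, and independent competitors when the dictionary is large. The main change is that our oracle is a \emph{constant}. Its empirical risk is then a deterministic number, which we can place where we like, and everything reduces to the symmetric binomial distribution.

For Theorem~\ref{thA}, the proof in \cite{LM} writes the expected excess risk as an integral of tail probabilities against a signed weight. It then balances the pieces of this integral using a reflection, a count of lattice points and the Berry--Esseen theorem. We start from the same identity for the excess risk, \eqref{eq:identity} below, and bound its two terms separately. The negative term is small unless the two empirical risks are almost tied, and we exclude ties by making the total loss of the oracle a half-integer. In \cite{LM} ties are excluded by the parity of $n$. The deduction of the second part from a misleading sample is the same as in \cite{LM}; compare also \cite[Proposition~2.1]{DRZ}.

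For Theorem~\ref{thB}, the proof in \cite{LM} studies the two smallest of many almost Gaussian variables, by means of quantile estimates and a Cram\'er-type moderate deviation theorem. We keep its decomposition into disjoint events according to the winning index. All the Gaussian estimates are replaced by Lemma~\ref{lem:shift}, which comes from the ratio of two consecutive binomial coefficients.

For Theorem~\ref{thC}, the proof in \cite{LM} uses the isomorphism theorem of \cite{BM}, peeling, symmetrization and contraction. We need only the exponential moment bound \eqref{eq:mgf}. That bound is standard: estimates of this kind underlie the PAC-Bayesian results at high temperatures \cite{Cat} and the Cram\'er--Chernoff analysis of empirical risk minimization \cite{MW,EGMRW}. To use it at low temperatures, we compare each weight with that of the oracle, as in \cite{LM}, and raise the ratio to a power in $(0,1]$. The latter is a familiar device in information theory \cite{Gal}.

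We end with a by-product, which the three proofs do not use. For the quadratic loss, with $Y$ and the dictionary taking values in $[0,1]$, it is shown in \cite[Theorem~1]{HRW} that
\[
\E R(\aew)\leq\min_{f\in F}R(f)+\frac{T\log M}{n+1}\qquad\text{whenever }T\geq4.
\]
That paper leaves open the range between $4$ and the small constant of \cite{LM}. A rescaling of our example, analyzed in the Appendix, shows that $4$ is the exact threshold.

\begin{Proposition}\label{prop:four}
For every $0<T_0<4$ there is $c>0$ with the following property. For every sufficiently large $n$ there are $(X,Y)$ and $F=\{f_1,f_2\}$, with $Y,f_1,f_2$ taking values in $[0,1]$, such that for the quadratic risk and all $T\leq T_0$,
\[
\E R(\aew)\geq\min_{f\in F}R(f)+\frac c{\sqrt n}.
\]
\end{Proposition}

\section{Preliminary results on coin tossing}\label{sec:prelim}

Let $N$ be the sum of $n$ independent fair coins and write $p_k=\Pro[N=k]$. By symmetry, $\Pro[N\leq n/2]\geq1/2$. The first lemma is classical, and it is all that Theorem~\ref{thA} requires.

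\begin{Lemma}\label{lem:atom}
For every $k$, $p_k\leq1/\sqrt n$.
\end{Lemma}

\begin{proof}
If $n=2m$ or $n=2m-1$, the largest $p_k$ is $4^{-m}\binom{2m}m=\prod_{i=1}^m\frac{2i-1}{2i}$. Its square is at most $\prod_{i=1}^m\frac{2i-1}{2i}\cdot\frac{2i}{2i+1}=\frac1{2m+1}$.
\end{proof}

The second lemma, used for Theorem~\ref{thB}, bounds the cost of moving a threshold to the left.

\begin{Lemma}\label{lem:shift}
Let $n$ be sufficiently large and $t=\sqrt{n\log n}$. For every integer $0\leq s\leq t$ and every real $x$,
\[
\Pro[N\leq x-s]\geq e^{-9st/n}\bigl(\Pro[N\leq x]-n^{-2}\bigr).
\]
\end{Lemma}

\begin{proof}
For $n/2-2t\leq k\leq n$, since $t^2\geq n$ and $t/n$ is small,
\[
\frac{p_{k-1}}{p_k}=\frac k{n-k+1}\geq\frac{n/2-2t}{n/2+2t+1}\geq1-\frac{8t}n\geq e^{-9t/n}.
\]
Hence $p_{k-s}\geq e^{-9st/n}p_k$ for all $k\geq n/2-t$. Sum this over $n/2-t\leq k\leq x$, and use Hoeffding's inequality \cite{Hoe}, which states that $\Pro[N\leq n/2-t]\leq e^{-2t^2/n}=n^{-2}$.
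\end{proof}

\section{Proof of Theorem \ref{thA}}\label{sec:A}

Choose $a\in\Z+\frac12$ with $\sqrt n/8\leq n/2-a<\sqrt n/8+1$. Let $X$ be a fair coin, and set
\[
Y=0,\qquad f_1\equiv\sqrt{a/n},\qquad f_2(X)=X.
\]
Both functions take values in $[0,1]$, and $f_1$ is the better one:
\[
\Delta:=R(f_2)-R(f_1)=\frac12-\frac an\geq\frac1{8\sqrt n}.
\]
Since $nR_n(f_1)=a$ and $nR_n(f_2)=\sum_iX_i=N$, the weight of $f_2$ is $\theta=1/(1+e^{(N-a)/T})$. Expanding the square gives
\begin{equation}\label{eq:identity}
R(\aew)-R(f_1)=\theta\Delta-\theta(1-\theta)\,\E\bigl(f_1(X)-f_2(X)\bigr)^2\geq\theta\Delta-\theta(1-\theta).
\end{equation}

Consider the event $\Omega=\{N\leq a-\sqrt n/8\}$, on which $\theta\geq1/2$. The interval $(a-\sqrt n/8,\,n/2]$ contains fewer than $\sqrt n/4+2$ integers. By Lemma~\ref{lem:atom} and $n\geq256$,
\[
\Pro[\Omega]>\frac12-\frac{\sqrt n/4+2}{\sqrt n}\geq\frac18.
\]

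For the first part, note that $\E\theta\geq\Pro[\Omega]/2\geq1/16$ and that $\theta(1-\theta)\leq e^{-|N-a|/T}$. As $a$ is a half-integer, Lemma~\ref{lem:atom} gives, for $T\leq1/13$,
\[
\E\,\theta(1-\theta)\leq\frac1{\sqrt n}\sum_{k\in\Z}e^{-|k-a|/T}=\frac1{\sqrt n\,\sinh(1/(2T))}\leq\frac1{256\sqrt n}.
\]
So the right-hand side of \eqref{eq:identity} has expectation at least $\frac1{128\sqrt n}-\frac1{256\sqrt n}=\frac1{256\sqrt n}$.

For the second part, let $T\leq\sqrt n/(8\log n)$. On $\Omega$ we have
\[
1-\theta\leq e^{(N-a)/T}\leq\frac1n\leq\frac\Delta2.
\]
So on $\Omega$ the right-hand side of \eqref{eq:identity} is at least $\theta\Delta/2\geq1/(32\sqrt n)$. \qed

\section{Proof of Theorem \ref{thB}}\label{sec:B}

We use the same example with more coins. Throughout, $n$ is sufficiently large. Set
\[
t=\sqrt{n\log n},\qquad M=\lceil t\rceil\leq n,\qquad s=\lfloor t/36\rfloor,\qquad a=n/2-s,\qquad K=\lceil2\log n\rceil.
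\]
Let $X=(\xi_2,\ldots,\xi_M)$ consist of independent fair coins, and put
\[
Y=0,\qquad f_1\equiv\sqrt{a/n},\qquad f_j(X)=\xi_j\quad(2\leq j\leq M).
\]
Then $R(f_1)=1/2-s/n$, and $R(f_j)=1/2$ for $j\geq2$. Write $N_j=nR_n(f_j)$, so that $N_1=a$ and $N_2,\ldots,N_M$ are independent copies of $N$. Let $m_j=\min_{k\neq j}N_k$, which is independent of $N_j$.

First, some coin is very likely to minimize the empirical risk. By Lemma~\ref{lem:shift} with $x=n/2$, we have $\Pro[N\leq a]\geq n^{-1/4}(1/2-n^{-2})\geq n^{-1/4}/3$. Therefore
\[
\sum_{j=2}^M\Pro[N_j\leq m_j]\geq\Pro\Bigl[\min_{j\geq2}N_j\leq a\Bigr]\geq1-\exp\Bigl(-\frac{M-1}{3n^{1/4}}\Bigr)\geq1-\frac1n.
\]

Second, it is very likely to do so by a margin of $K$. The events $\Omega_j=\{N_j\leq m_j-K\}$ are disjoint. Applying Lemma~\ref{lem:shift} conditionally on $m_j$, with shift $K$, and summing over $j$, we obtain
\[
\Pro\Bigl[\bigcup_{j=2}^M\Omega_j\Bigr]\geq e^{-9Kt/n}\Bigl(1-\frac1n-\frac M{n^2}\Bigr)\geq1-\frac{9Kt+2}n\geq1-\frac{20(\log n)^{3/2}}{\sqrt n}.
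\]

Finally, suppose that $\Omega_j$ occurs for some $j\geq2$ and that $T\leq1$. Every other weight is at most $e^{-K/T}\leq n^{-2/T}$, and so
\[
1-\hat\theta_j\leq n^{1-2/T}\leq n^{-1/T}\leq1/n.
\]
All the functions are non-negative, whence $R(\aew)\geq\hat\theta_j^2R(f_j)\geq1/2-1/n$. Thus both $\aew$ and $f_j$ have excess risk at least
\[
\frac{s-1}n\geq\frac1{40}\sqrt{\frac{\log n}n}\geq\frac1{40}\sqrt{\frac{\log M}n},
\]
which completes the proof. \qed

\section{Proof of Theorem \ref{thC}}\label{sec:C}

Write $\hat\theta(f)$ for the weight of $f\in F$. We have $|\cL_f(Z)|\leq\tau$, and $e^{-y}\leq1-y+y^2$ for $|y|\leq1$. Since $B/\tau\leq1/2$, the Bernstein condition gives
\begin{equation}\label{eq:mgf}
\E e^{-\cL_f(Z)/\tau}\leq1-\frac{\Delta_f}\tau+\frac{B\Delta_f}{\tau^2}\leq e^{-\Delta_f/(2\tau)}.
\end{equation}
The weights lie in $(0,1]$ and $T/\tau\leq1$, so
\[
\hat\theta(f)\leq\hat\theta(f)^{T/\tau}\leq\biggl(\frac{\hat\theta(f)}{\hat\theta(f_F^*)}\biggr)^{T/\tau}=\prod_{i=1}^ne^{-\cL_f(Z_i)/\tau}.
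\]
By independence and \eqref{eq:mgf}, $\E\hat\theta(f)\leq e^{-n\Delta_f/(2\tau)}$. The convexity of $R$ and of the exponential now yields
\[
\E\exp\Bigl(\frac n{4\tau}\bigl(R(\aew)-R(f_F^*)\bigr)\Bigr)
\leq\E\sum_{f\in F}\hat\theta(f)\,e^{n\Delta_f/(4\tau)}
\leq\sum_{f\in F}e^{-n\Delta_f/(4\tau)}.
\]
Every term of the last sum is at most $1$, and those with $\Delta_f>r$ are at most $1/M$. The sum is therefore at most $e^{\psi_0(r)}$. Markov's inequality gives the bound in probability, and Jensen's inequality gives the bound in expectation. \qed

\appendix
\section{Proof of Proposition \ref{prop:four}}

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. We use three textbook facts \cite[Chapter~VII]{Fel}. First, $z\Phi(-z)/\varphi(z)\to1$ as $z\to\infty$. The other two are the de Moivre--Laplace theorems: if $k_n$ are integers with $(n-2k_n)/\sqrt n\to z$, then $\Pro[N\leq k_n]\to\Phi(-z)$ and $\sqrt n\,p_{k_n}\to2\varphi(z)$.

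Since $T_0<4$, we can fix a large $z>0$ and a small $u\in(0,1)$ such that
\[
\kappa:=\frac{z\Phi(-z)}{\varphi(z)}-\frac{T_0+u/4}{4(1-u)}>0.
\]
Put $a=(n-z\sqrt n)/2$, let $X$ be a fair coin, and set
\[
Y=0,\qquad f_1\equiv\sqrt{1-u+ua/n},\qquad f_2(X)=\sqrt{1-u+uX}.
\]
Then $\Delta=R(f_2)-R(f_1)=uz/(2\sqrt n)$, and the weight of $f_2$ is $\theta=g(N-a)$, where $g(y)=1/(1+e^{uy/T})$. All the $o(1)$ terms below are uniform in $T\leq T_0$. Because $(f_1+f_2)^2\geq4(1-u)$,
\[
\E\bigl(f_1(X)-f_2(X)\bigr)^2\leq\frac{u^2\,\E(X-a/n)^2}{4(1-u)}=\frac{u^2}{16(1-u)}+o(1).
\]

Let $w=n^{1/4}$ and $\varepsilon=e^{-uw/T_0}$, so that $\sqrt n\,\varepsilon\to0$. Then
\[
\E\theta\geq(1-\varepsilon)\Pro[N\leq a-w]=\Phi(-z)+o(1).
\]
The function $h=g(1-g)=-(T/u)g'$ is unimodal, with maximum $1/4$ and integral $T/u$. Hence $\sum_{k\in\Z}h(k-a)\leq T_0/u+1/4$. For $k>a+w$ we have $h(k-a)\leq\varepsilon$. For $k\leq a+w$, which is less than $n/2$ when $n$ is large, we have $p_k\leq p_{\lfloor a+w\rfloor}=(2\varphi(z)+o(1))/\sqrt n$. It follows that
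\[
\sqrt n\,\E\,\theta(1-\theta)\leq2\varphi(z)\Bigl(\frac{T_0}u+\frac14\Bigr)+o(1).
\]
The equality in \eqref{eq:identity} holds for any two functions. Inserting the three estimates into it gives
\[
\sqrt n\,\bigl(\E R(\aew)-R(f_1)\bigr)\geq\frac{u\varphi(z)}2\,\kappa-o(1),
\]
and we may take $c=u\varphi(z)\kappa/4$. \qed

\end{document}
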